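\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Greedy Matching in Dynamic Markets with Arbitrary Compatibilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ashlagi, Nikzad and Strack proved that greedy matching is asymptotically optimal in an imbalanced exchange market with two types and exponential departures. We remove these restrictions. For any type space, compatibility kernel and continuous patience distributions, greedy matching with random or first-come-first-served tie-breaking matches asymptotically as many agents as a clairvoyant planner. Moreover, every policy is asymptotically dominated by some greedy policy, type by type, in both the match rate and the distribution of waiting time. For first-come-first-served tie-breaking we find the exact worst-case inefficiency at every market size. It does not depend on the number of types, and it is attained by a balanced two-sided queue. Random tie-breaking can require an exponentially larger market.
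\end{abstract}

\section{Introduction}

An exchange platform can match each newcomer at once, or it can hold agents back in the hope of forming more pairs later. \citet{ANS}, henceforth ANS, show that holding back gains nothing in a large market with easy- and hard-to-match agents: the greedy policy is asymptotically optimal for both types. Their argument rests on a surplus of hard-to-match agents, who accumulate and absorb every easy-to-match arrival. In a richer market, some parts have no surplus, and a greedy match may use up the only partner of a future arrival. It is then unclear whether their conclusion survives.

We show that it does. In our model, types come from an arbitrary probability space, the chance that two agents are compatible is an arbitrary function of their types, and each type has its own patience distribution. The compatibility graph may be sparse, provided that degrees grow.

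Our first result is that greedy matching is efficient in every large market (Theorem~\ref{thm:eff}). With uniformly random tie-breaking, or with any rule that does not favor recent arrivals too strongly, it asymptotically attains the match rate of a clairvoyant planner. Under the exponential departures of ANS it also minimizes the average waiting time. The policy needs no information about the market.

ANS ask for more than efficiency: one policy should be best for all types at once. This is impossible when types compete for the same partners. With finitely many types and exponential departures, we characterize when it is possible and show that greedy matching then achieves it (Corollary~\ref{cor:ans}). Our second result is the type-by-type statement that holds in all markets. For any policy there is a greedy policy that asymptotically gives each type at least the same match rate and a stochastically smaller waiting time (Theorem~\ref{thm:dom}). Whatever a planner can achieve by delay, she can therefore achieve by tie-breaking.

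Our third result concerns markets of a given size. Suppose ties are broken by seniority. We prove a guarantee for all markets which holds with equality in a balanced two-sided queue (Theorem~\ref{thm:exact}). For example, let every type arrive at rate at least $m_0$, let every nonzero compatibility probability be at least $p$, and let patience be exponential with mean $d$. Then the worst-case shortfall in the match rate is an explicit function $\ell(pm_0d)\sim(2\pi pm_0d)^{-1/2}$, whatever the number of types or the shape of the network. No policy has a better worst case unless it uses information about departures, and no policy has a better worst-case waiting time even then. Seniority matters here: in one market it loses $O(m^{-1/3})$ of the agents at arrival rate $m$, while random tie-breaking loses at least order $1/\log m$ (Proposition~\ref{prop:threshold}).

We never compute the steady state of a general market. Instead we compare the waiting time of an agent with the age of the partner that a compatible newcomer would take. We then combine this comparison with Hall's condition.

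\subsection{Related literature}

One line of work studies greedy matching under specific compatibility structures. \citet{Unver} and \citet{AAGK} consider waiting times when agents never depart. \citet{ALO} and \citet{BBKZ} consider one type with departures, \citet{KZ} consider two sides, and ANS consider easy- and hard-to-match agents. The two-type theorem of ANS is our starting point.

A second line allows any finite network and designs a policy for it from a linear program. \citet{ADSW} prove asymptotic optimality of periodic-review policies in bipartite networks with general patience. \citet{KAG} obtain bounded regret without departures. The closest result that we know is due to \citet{HWX}, who assume finitely many types, deterministic compatibility and exponential patience. Their longest-queue policy has relative error $O(1/m)$ under a general position condition and $O(m^{-1/2})$ without it, with constants that depend on the number of types. It declines matches that the dual program marks as bad. These papers allow heterogeneous match values, which we do not. For the objectives of ANS, we obtain both rates with a policy that knows no parameters and never declines a match, and we identify the best possible constant in the second rate. Our three theorems also cover infinite type spaces, random compatibility and general patience.

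A third line studies first-come-first-served matching queues \citep{CKW}. Without departures, stability depends on tie-breaking \citep{MM}, and first-come-first-served is maximally stable \citep{MBM}. \citet{Manjrekar} derives a product-form steady state for a spatial model with exponential departures. The two-sided queue with departures is classical \citep{CPS}, and its loss is studied by \citet{KG}. Our contribution is to show that it is the worst case among all markets.

We borrow two ideas. The monotonicity step in Lemma~\ref{lem:sen} and the triangular market in Proposition~\ref{prop:threshold} have counterparts in \citet{KVV}. Controlling waiting times through priorities that start at a chosen age appears, for a single queue, in \citet{BR}.

\section{The compatibility graph}\label{sec:graph}

\subsection{A compatibility model}

Types are drawn independently from a standard Borel probability space $(S,\mu)$. Agents of types $s$ and $t$ are compatible with probability $\rho W(s,t)$, independently across pairs. Here $W:S^2\to[0,1]$ is symmetric and measurable, and $\rho\in(0,1]$ controls sparsity. We abbreviate $\mu(ds)$ to $ds$ in integrals over types. When $S$ is finite, we assume that all types have positive mass.

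Call a pair of measurable sets $(I,B)$ an \emph{obstruction} if $W=0$ almost everywhere on $I\times B^c$. Agents in $I$ can then find partners only in $B$. For measurable $a:S\to[0,1]$ and $R>0$, define
\begin{align*}
\delta_a&=\sup_{(I,B)\text{ obstruction}}\Big\{\int_I a(s)\,ds-\mu(B)\Big\},\\
\delta_a(R)&=\sup_{I,B\subseteq S}\Big\{\int_I a(s)\,ds-\mu(B)-R\int_I\int_{B^c}a(s)W(s,t)\,dt\,ds\Big\}.
\end{align*}
We omit the subscript when $a\equiv1$. Thus $\delta$ is the \emph{Hall deficiency} of the market. The quantity $\delta(R)$ also counts near-obstructions, in which $I$ has few links outside $B$. Clearly $0\le\delta_a\le\delta_a(R)$.

In the model of ANS, $S=\{E,H\}$, the masses are in the ratio $1:(1+\lambda)$, and $W$ vanishes only at $(H,H)$. For $\lambda\ge0$ this gives $\delta=\lambda/(2+\lambda)$.

\begin{proposition}\label{prop:hall}
(i) The quantity $\eta(R)=\sup_a(\delta_a(R)-\delta_a)$ tends to $0$ as $R\to\infty$.

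(ii) If $S$ is finite, $\mu_0$ is the smallest mass of a type and $p_0$ is the smallest positive value of $W$, then $\delta(R)=\delta$ for $R\ge1/(\mu_0p_0)$.
\end{proposition}

\section{Dynamic matching}

\subsection{Model}

Agents arrive according to a Poisson process of rate $m$. An agent of type $s$ becomes \emph{critical} at age $Z$, and she leaves at that moment if she has not been matched. Her patience $Z$ is drawn independently from a continuous distribution function $F_s$ with $F_s(0)=0$. We write $\bar F_s=1-F_s$ and assume $\int\EE_s[Z]\,ds<\infty$. We say that \emph{clocks are exponential} if each $F_s$ is exponential, with mean $d(s)$.

A \emph{market} consists of $S$, $\mu$, $W$ and the $F_s$. It \emph{grows large} when $m\rho\to\infty$. The setting of ANS has $\rho=1$.

\paragraph{Matching policies.}
A \emph{policy} is a possibly randomized rule that selects, after every history, which compatible agents in the pool to match. It observes arrivals, types and compatibilities, and it learns that an agent is critical when this happens. A policy is \emph{uninformed} if it almost surely never matches an agent at her critical moment. A \emph{clairvoyant} policy may also see the future; we allow this only where we say so. As in ANS, policies are evaluated in steady state, so the matching is jointly stationary with the arrivals.

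\begin{definition}[Greedy]
A policy is \emph{greedy} if it matches a newcomer whenever she is compatible with a waiting agent, and makes no other matches. Its choice of partner depends only on the current pool, the newcomer and fresh randomness. The \emph{seniority policy} chooses the compatible agent who has waited longest.
\end{definition}

To describe priorities, let each agent draw on arrival a \emph{promotion age} $T\in[0,\infty]$. Its law depends on her type, and it is otherwise independent of everything. A waiting agent of age at least $T$ is \emph{promoted}, and her \emph{tenure} is her age minus $T$. There are \emph{no priorities} if $T\equiv0$. There is \emph{priority for $A\subseteq S$} if $T=0$ on $A$ and $T=\infty$ elsewhere.

\begin{definition}[Fair tie-breaking]
A greedy policy is \emph{$K$-fair} if the following holds whenever a newcomer is compatible with $N\ge1$ promoted agents. She is matched to one of them, and for every $\theta$ her partner has tenure at most $\theta$ with conditional probability at most $KN_\theta/N$. Here $N_\theta$ counts those of the $N$ agents whose tenure is at most $\theta$.
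\end{definition}

Seniority and the uniform lottery are $1$-fair. A lottery whose weights lie within a factor $K$ of each other is $K$-fair. The greedy policy of ANS is the uniform lottery with priority for $\{H\}$.

\paragraph{Measures for performance.}
Let $Y$ be the time an agent spends in the pool. Type $s$ has \emph{match rate} $q(s)=\PP_s[\text{matched}]$ and \emph{waiting time} $w(s)=\EE_s[Y]$. Their averages over $\mu$ are $\bar q$ and $\bar w$. Probabilities without a subscript refer to an agent of random type.

Let $\tau\in[0,\infty]$ be the time an agent would wait if she never became critical. A policy does not see $Z$ in advance, so $\tau$ and $Z$ are independent given the type. Also $Y=\min\{\tau,Z\}$, and the agent is matched if $\tau<Z$. With exponential clocks it follows that
\begin{equation}\label{eq:wq}
w(s)=d(s)\,\PP_s[\tau\ge Z]\ \ge\ d(s)(1-q(s)),
\end{equation}
with equality for uninformed policies. Greedy policies are uninformed.

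\subsection{Results}

We begin with the benchmark.

\begin{proposition}\label{prop:upper}
Every policy, even a clairvoyant one, satisfies $\int_I q(s)\,ds\le\mu(B)$ for each obstruction $(I,B)$. Hence
\[
\bar q\le1-\delta,\qquad \int_Aq(s)\,ds\le\mu(A)-\delta_{\one_A}\quad\text{for all }A\subseteq S.
\]
If $\EE_s[Z]\le d$ for all $s$, then also $\bar q\le1-\delta(2m\rho d)$.
\end{proposition}

\begin{theorem}[Greedy matching is efficient in every market]\label{thm:eff}
Fix a market and $K\ge1$. The following limits hold as $m\rho\to\infty$, uniformly over $K$-fair greedy policies.
\begin{enumerate}
\item[(i)] With no priorities, $\bar q\to1-\delta$. If clocks are exponential with a common mean $d$, then also $\bar w\to d\delta$, and no policy has $\bar w<d\delta$.
\item[(ii)] With priority for $A$, $\int_Aq(s)\,ds\to\mu(A)-\delta_{\one_A}$.
\end{enumerate}
\end{theorem}

Take $A=\{H\}$ in the model of ANS with $\lambda\ge0$. Part (ii) gives $q(H)\to1/(1+\lambda)$. Since $H$ agents match only with $E$ agents, $q(E)\to1$. Together with \eqref{eq:wq}, this recovers their optimality theorem for greedy matching. The condition $m\rho\to\infty$ cannot be dropped: with one type and a large fixed $m\rho$, greedy matching falls short by a constant \citep{ALO}.

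The negative half of their theorem extends as well. A \emph{batching} policy matches only at times spaced $\Delta$ apart. A \emph{patient} policy makes only matches that involve a critical agent.

\begin{proposition}\label{prop:batch}
Let clocks be exponential with a common mean $d$. Batching has $\bar q\le(1-\delta)(1-e^{-\Delta/d})d/\Delta$, and patient matching has $\bar w\ge d(1+\delta)/2$. So neither is asymptotically efficient in any market with $\delta<1$, when $\Delta$ is fixed.
\end{proposition}

ANS call a policy \emph{asymptotically optimal} if no type can improve its match rate or waiting time by more than $o(1)$ under another policy. Write $\Gamma(s)=\{t:W(s,t)>0\}$.

\begin{corollary}\label{cor:ans}
With finitely many types and exponential clocks, the following are equivalent:
\begin{enumerate}
\item[(a)] some policy is asymptotically optimal;
\item[(b)] $\delta=\sum_s\big(\mu(s)-\mu(\Gamma(s))\big)^+$;
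\item[(c)] for every $K$, every $K$-fair greedy policy with no priorities is asymptotically optimal.
\end{enumerate}
\end{corollary}

When (b) fails, the planner must choose which types to favor. The next theorem shows that no such choice requires delay.

\begin{theorem}[Every policy is dominated by a greedy policy]\label{thm:dom}
Fix a market and $\epsilon>0$. If $m\rho$ is large enough, then for every policy $\pi$ there is a $1$-fair greedy policy $g$ such that
\[
q^g(s)\ge q^\pi(s)-\epsilon,\qquad w^g(s)\le w^\pi(s)+\epsilon,\qquad
\PP^g_s[Y>x+\epsilon]\le\PP^\pi_s[Y>x]+\epsilon\quad\text{for all }x\ge0,
\]
for all types $s$ outside a set of mass at most $\epsilon$.
\end{theorem}

With finitely many types and small $\epsilon$, the exceptional set is empty. Note that $\pi$ may rescue critical agents, whereas $g$ never does.

We turn to markets of a given size. For a continuous patience distribution $F$ and $D>0$, let
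\[
J_F(D)=D\int_0^\infty\bar F(z)\exp\Big(-D\int_0^zF(x)\,dx\Big)dz,\qquad \ell_F(D)=\frac1{1+2J_F(D)}.
\]
If $F$ is exponential with mean $d$, then $\ell_F(D)=\ell(Dd)$, where
\begin{equation}\label{eq:ell}
\ell(\kappa)=\Big(1+2\sum_{k\ge1}\prod_{i=1}^k\frac{\kappa}{\kappa+i}\Big)^{-1}\sim\frac1{\sqrt{2\pi\kappa}}\qquad(\kappa\to\infty).
\end{equation}
The \emph{two-sided queue} is the market with two types, each arriving at rate $D$ and with patience distribution $F$. Two agents are compatible exactly when their types differ. It has $\rho=1$, $m=2D$ and $\delta(2)=0$.

\begin{theorem}[The exact finite-market guarantee]\label{thm:exact}
\leavevmode
\begin{enumerate}
\item[(i)] Suppose $\bar F_s\ge\bar F$ for all $s$. For all $m$, $\rho$ and $R$, the seniority policy satisfies
\[
\bar q\ \ge\ \big(1-\delta(R)\big)\big(1-\ell_F(m\rho/R)\big).
\]
\item[(ii)] Equality holds in the two-sided queue with $R=2$, for every $D$ and $F$.
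\item[(iii)] In the two-sided queue with exponential clocks, no policy has a smaller $\bar w$ than seniority, and no uninformed policy has a larger $\bar q$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:finite}
Let clocks be exponential with a common mean $d$.
\begin{enumerate}
\item[(i)] Suppose there are finitely many types, each arrives at rate at least $m_0$, and every nonzero compatibility probability is at least $p$. Then seniority has
\[
\bar q\ge(1-\delta)\big(1-\ell(pm_0d)\big),\qquad \bar w\le d\delta+d(1-\delta)\,\ell(pm_0d).
\]
As functions of $pm_0d$, the first guarantee cannot be improved by any uninformed policy, and the second cannot be improved by any policy.
\item[(ii)] In any market, seniority at arrival rate $km$ has at least $1-\ell(k/2)$ times the match rate of any clairvoyant policy at arrival rate $m$.
\end{enumerate}
\end{corollary}

\subsection{Discussion of results}

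This subsection gives intuition. The proofs are in the appendixes.

\subsubsection{Fair tie-breaking}

Suppose that agents of type $s$ often wait longer than $\theta$. Then a newcomer of a compatible type $t$ often sees order $m\rho\theta$ candidates. Only order $m\rho\theta'$ of them have age below $\theta'\ll\theta$, so a fair rule gives her an older partner. Summing over types, the mass of agents who wait longer than $\theta$ is at most $\delta$ plus the mass of those matched after waiting longer than $\theta'$, up to small errors. Among many scales there is one at which few agents are matched between ages $\theta'$ and $\theta$. At that scale, the inequality says that little more than $\delta$ is lost.

For Theorem~\ref{thm:dom}, we promote an agent at a random age that is stochastically no later than the age at which $\pi$ would match her. We calibrate this age so that the flow of promotions is slightly below the flow of matches under $\pi$. This flow satisfies Hall's condition with slack, so promoted agents are matched almost immediately.

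\begin{remark}
Some condition on tie-breaking is needed. Take types $H,E,C$ with masses $\frac12,\frac14,\frac14$, and let exactly the pairs $HE$, $EC$ and $CC$ be compatible, with probability one. Then $\delta=\frac14$. Suppose newcomers take the \emph{newest} compatible agent. At most one $C$ agent waits at a time. Hence four consecutive arrivals $C,E,C,E$ produce an $EC$ match, unless one of these $C$ agents becomes critical before the next arrival. A constant fraction of $E$ agents is thus diverted from $H$, and $1-\bar q$ stays bounded away from $\delta$.
\end{remark}

\subsubsection{Seniority}

Under seniority, the comparison holds at a single scale. Suppose an agent has waited for time $x$. A compatible newcomer takes either her or someone older, and her presence can only have helped older agents to leave. This yields a differential inequality for the distribution of waiting times. In the two-sided queue the inequality is an equation, which is why that market is the worst case.

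\subsection{On convergence rates and the effect of tie-breaking}

The rate $m^{-1/2}$ reflects exact balance. A finite market is in \emph{general position}, as in \citet{HWX}, if the program
\begin{equation}\label{eq:lp}
\min\ \sum_s\mu(s)U(s)\quad\text{subject to}\quad U\ge0,\quad U(s)+U(t)\ge1\ \text{ whenever }W(s,t)>0
\end{equation}
has a unique solution.

\begin{proposition}\label{prop:gp}
In a finite market in general position with exponential clocks, seniority has $\bar q\ge1-\delta-C/(m\rho)$, where $C$ depends only on the market.
\end{proposition}

This order is attained when there is one type, $\rho W=1$ and $d=1$, since the loss is then $1/(2m+1)$.

One might hope that the uniform lottery also satisfies Theorem~\ref{thm:exact}, at least up to constants. It does not. In the \emph{threshold market}, half of the agents are buyers with values $x$ and half are sellers with costs $y$, both uniform on $[0,1]$. A buyer and a seller are compatible exactly when $y\le x$, and there are no other compatibilities. Clocks are exponential with mean $1$.

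\begin{proposition}\label{prop:threshold}
The threshold market has $\delta=0$. Seniority has $1-\bar q=O(m^{-1/3})$. The uniform lottery with no priorities has
\[
\frac1{32\log(2m+2)}\le1-\bar q=O\Big(\frac{\log\log m}{\log m}\Big).
\]
\end{proposition}

\section{Final comments}

The absence of a trade-off between thickness and speed, which ANS found for two types, is a general property of large bilateral exchange markets. What remains for the designer is tie-breaking. It determines which types are served and how large the market must be.

Our results have limits. All matches are bilateral and equally valuable. The policy in Theorem~\ref{thm:dom} is built from the performance of $\pi$, so unlike the policies in Theorem~\ref{thm:eff}(i) it requires knowledge of the market. We do not determine the best convergence rate in Theorem~\ref{thm:dom}, and the bounds for the lottery in Proposition~\ref{prop:threshold} differ by a factor $\log\log m$.

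\appendix
\section*{Appendixes}

\section{Proofs from Section \ref{sec:graph}}

\begin{proof}[Proof of Proposition \ref{prop:hall}]
(i) Suppose not. Then there are $\epsilon>0$, $R_n\to\infty$, functions $a_n$ and sets $I_n,B_n$ such that, with $\alpha_n=a_n\one_{I_n}$ and $\beta_n=\one_{B_n^c}$,
\[
\int\alpha_n-\mu(B_n)-R_n\iint\alpha_n(s)W(s,t)\beta_n(t)\,dt\,ds\ \ge\ \delta_{a_n}+\epsilon .
\]
The double integral is therefore at most $1/R_n$. Pass to a subsequence along which $\alpha_n\to\alpha$ and $\beta_n\to\beta$ weakly in $L^2(\mu)$. The integral operator with kernel $W$ is compact, so $\iint\alpha(s)W(s,t)\beta(t)=0$. Hence $I=\{\alpha>0\}$ and $B=\{\beta=0\}$ form an obstruction. Weak convergence gives $\int_{I^c}\alpha_n\to0$ and $\mu(B\setminus B_n)=\int_B\beta_n\to0$. Thus
\[
\int\alpha_n-\mu(B_n)\le\int_Ia_n-\mu(B)+o(1)\le\delta_{a_n}+o(1),
\]
a contradiction.

(ii) Suppose $t\notin B$ has a neighbor in $I$. Adding $t$ to $B$ raises the objective by at least $\mu(t)(R\mu_0p_0-1)\ge0$. So the supremum is attained at an obstruction.
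\end{proof}

\begin{lemma}\label{lem:layer}
For measurable $a,v,u:S\to[0,1]$,
\[
\int av-\int u\ \le\ \delta_a(R)+R\iint a(s)W(s,t)\big(v(s)-u(t)\big)^+dt\,ds .
\]
\end{lemma}

\begin{proof}
Apply the definition of $\delta_a(R)$ to $I=\{v>z\}$ and $B=\{u>z\}$, and integrate over $z\in[0,1]$.
\end{proof}

\section{Preliminaries}

The pool is contained in the set of agents who have arrived and are not yet critical. This set is an infinite-server queue with finite mean service time. It empties at arbitrarily early and late times, so every greedy policy has a unique steady state.

We use three standard facts.
\begin{itemize}
\item \emph{Flow balance.} In steady state, counting matches through either of their two members gives the same rate.
\item \emph{Little's law.} The mean number of agents in a given condition is $m$ times the mean time that an agent spends in it.
\item \emph{The Mecke formula} \citep[Chapter 4]{LP}. The expectation of a sum over agents is the integral, against the arrival intensity, of the expected summand for an extra agent inserted into the market with fresh independent marks and compatibilities. In particular, a newcomer sees the steady-state pool.
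\end{itemize}

Given a type $t$, \emph{tag} each agent of type $s$ independently with probability $\rho W(s,t)$. Tags do not affect the policy. They represent compatibility with a newcomer of type $t$ at time $0$.

\begin{proof}[Proof of Proposition \ref{prop:upper}]
If $(I,B)$ is an obstruction, then almost surely the matched agents in $I$ have distinct partners in $B$. Flow balance gives $\int_Iq\le\mu(B)$. Hence $\int_Aq\le\mu(B)+\mu(A)-\mu(A\cap I)$, and we optimize over obstructions.

For arbitrary $I$ and $B$, compatible pairs in $I\times B^c$ with overlapping lifetimes occur at rate
\[
m^2\rho\int_I\int_{B^c}W(s,t)\big(\EE_s[Z]+\EE_t[Z]\big)\,dt\,ds.
\]
Therefore $\bar q\le1-\mu(I)+\mu(B)+2m\rho d\int_I\int_{B^c}W$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:batch}]
Only agents who survive until their first batch can be matched. They form a fraction $c=(1-e^{-\Delta/d})d/\Delta$ of each type. So $\bar q\le c\mu(I^c)+c\mu(B)$ for each obstruction, and $\bar q\le c(1-\delta)$.

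Under patient matching, all unmatched agents and at least half of the matched agents wait until they are critical. By \eqref{eq:wq}, $\bar w\ge d(1-\bar q/2)\ge d(1+\delta)/2$.
\end{proof}

\section{Analysis of Fair Greedy Matching}

Fix a $K$-fair greedy policy. Define
\[
a(s)=\PP_s[T<Z],\qquad G_s(\theta)=\PP_s[Y>T+\theta]\le a(s).
\]
Let $M_t(\theta)$ be the probability that a newcomer of type $t$ is matched on arrival to a promoted agent whose tenure exceeds $\theta$. Let $G$ and $M$ be the averages of $G_s$ and $M_t$ over types. By flow balance,
\begin{equation}\label{eq:flow}
M(\theta)=\PP[Y>T+\theta,\ \text{matched}]\le G(\theta).
\end{equation}

\subsection{The main inequality}

\begin{lemma}\label{lem:fair}
For every $t$ and $0<\theta'<\theta$,
\[
\int W(s,t)\big(G_s(\theta)-a(s)M_t(\theta')\big)^+ds\ \le\ 2\sqrt{K\theta'/\theta}+(m\rho\theta)^{-1/2}.
\]
\end{lemma}

\begin{proof}
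Let $I$ be the set of types $s$ at which the integrand is positive. Put $b=\int_Ia(s)W(s,t)\,ds\le1$ and $\Lambda=m\rho\theta$. Tag agents for $t$ and consider three counts at time $0$:
\begin{itemize}
\item $N_1$ counts tagged promoted agents in the pool with type in $I$ and tenure at most $\theta$.
\item $N_2$ counts all tagged agents, matched or not, with type in $I$, with $T<Z$, and whose arrival time plus $T$ lies in $[-\theta,0]$.
\item $N_3$ counts tagged promoted agents in the pool with tenure at most $\theta'$.
\end{itemize}
Little's law gives $\EE N_1\ge\Lambda\int_IW(s,t)G_s(\theta)\,ds$ and $\EE N_3\le m\rho\theta'$. Independent displacements preserve the Poisson property, so $N_2$ is Poisson with mean $\Lambda b$. Also $N_1\le N_2$ almost surely.

Let $\zeta>0$. On the event $N_1>\zeta\Lambda$, a newcomer of type $t$ takes a promoted agent. By fairness, that agent has tenure at most $\theta'$ with conditional probability at most $KN_3/(\zeta\Lambda)$. Hence
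\[
\PP[N_1>\zeta\Lambda]\le M_t(\theta')+\frac{K\theta'}{\zeta\theta}.
\]
On the other hand,
\[
N_1\le\zeta\Lambda+\Lambda b\,\one\{N_1>\zeta\Lambda\}+(N_2-\Lambda b)^+,
\]
and the last term has mean at most $\sqrt\Lambda$. Taking expectations and dividing by $\Lambda$,
\[
\int_IW(s,t)G_s(\theta)\,ds\le bM_t(\theta')+\zeta+\frac{K\theta'}{\zeta\theta}+\Lambda^{-1/2}.
\]
Choose $\zeta=\sqrt{K\theta'/\theta}$.
\end{proof}

Fix $\theta_0>0$, $r>1$, $R>0$ and an integer $n\ge1$. Put $\theta_k=\theta_0r^{-k}$ and
\[
\xi=R\Big(2\sqrt{K/r}+\sqrt{r^n/(m\rho\theta_0)}\Big).
\]
Suppose that $a=c\tilde a$ with $0<c\le1$ and $0\le\tilde a\le1$. Apply Lemma~\ref{lem:layer} with weight $\tilde a$, with $v(s)=G_s(\theta_k)/a(s)$ (zero where $a=0$), and with $u(t)=M_t(\theta_{k+1})$. Multiplying by $c$ and using Lemma~\ref{lem:fair} gives
\begin{equation}\label{eq:scale}
G(\theta_k)\le cM(\theta_{k+1})+\delta_{\tilde a}(R)+\xi,\qquad k=0,\dots,n-1 .
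\end{equation}

Finally, let $\omega_s(\theta)=\sup_x\PP_s[x<Z\le x+\theta]$ and $\omega(\theta)=\int\omega_s(\theta)\,ds$. Each $F_s$ is uniformly continuous, so $\omega(\theta)\to0$ as $\theta\to0$ by dominated convergence.

\subsection{Match rates}

\begin{proof}[Proof of Theorem \ref{thm:eff}]
Consider priority for $A$, so that $a=\one_A$. An unmatched agent in $A$ either has $Z\le\theta_k$ or waits longer than $\theta_k$. By \eqref{eq:flow}, and by \eqref{eq:scale} with $c=1$,
\[
\int_A(1-q)\le\omega(\theta_0)+G(\theta_k)-M(\theta_k)\le\omega(\theta_0)+\delta_{\one_A}(R)+\xi+M(\theta_{k+1})-M(\theta_k).
\]
Average over $k=0,\dots,n-1$. The last difference telescopes, so
\begin{equation}\label{eq:quant}
\int_A(1-q)\le\delta_{\one_A}(R)+\omega(\theta_0)+\frac1n+\xi .
\end{equation}
By Proposition~\ref{prop:hall}, $\delta_{\one_A}(R)\le\delta_{\one_A}+\eta(R)$. Choose $\theta_0$, $n$ and $R$ to make $\omega(\theta_0)+1/n+\eta(R)$ small. Then choose $r$ large, and finally $m\rho$ large, to make $\xi$ small. Proposition~\ref{prop:upper} gives the opposite bound, proving (ii). Part (i) follows by taking $A=S$ and using \eqref{eq:wq}.
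\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ans}]
Let $\hat q(s)=\min\{1,\mu(\Gamma(s))/\mu(s)\}$. Condition (b) says that $\sum_s\mu(s)\hat q(s)=1-\delta$. Proposition~\ref{prop:upper} gives $q(s)\le\hat q(s)$ under every policy, and priority for $\{s\}$ attains $\hat q(s)$ in the limit by Theorem~\ref{thm:eff}(ii).

Under (a), one policy approaches every $\hat q(s)$, so $\sum_s\mu(s)\hat q(s)\le1-\delta$. The reverse inequality follows from Theorem~\ref{thm:eff}(i). This proves (b).

Under (b), Theorem~\ref{thm:eff}(i) and the bounds $q(s)\le\hat q(s)$ force $q(s)\to\hat q(s)$ for each $s$. By \eqref{eq:wq}, $w(s)$ then tends to its lower bound $d(s)(1-\hat q(s))$. This proves (c), which clearly implies (a).
\end{proof}

\subsection{Distribution of waiting time}

\begin{proof}[Proof of Theorem \ref{thm:dom}]
Let $\tau^\pi$ denote $\tau$ under $\pi$. Since $1-q^\pi(s)\le\PP_s[\tau^\pi\ge Z]$, there is $\sigma(s)\in[0,1]$ with
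\[
\sigma(s)\,\PP_s[\tau^\pi\ge Z]=1-q^\pi(s).
\]
For an agent of type $s$, let $T^*=0$ with probability $1-\sigma(s)$. Otherwise draw $T^*$ from the law of $\tau^\pi$ given $s$. Then $\PP_s[T^*<Z]=q^\pi(s)$.

Fix $\beta\in(0,1)$. Let $T=\infty$ with probability $\beta$, and let $T=T^*$ otherwise. The policy $g$ uses these promotion ages. It chooses uniformly among compatible promoted agents if there are any, and uniformly among the other compatible agents if not.

We have $a=(1-\beta)q^\pi$, and $\delta_{q^\pi}=0$ by Proposition~\ref{prop:upper}. Thus \eqref{eq:flow} and \eqref{eq:scale} give
\[
G(\theta_k)\le(1-\beta)G(\theta_{k+1})+\eta(R)+\xi,
\qquad\text{so}\qquad
G(\theta_0)\le(1-\beta)^n+\frac{\eta(R)+\xi}{\beta}.
\]
Choose $\theta_0\le\beta$ with $\omega(\theta_0)\le\beta$. Then choose $n$, $R$, $r$ and a threshold for $m\rho$, in this order, so that $G(\theta_0)\le\beta$. None of these choices depends on $\pi$. The function $\chi(s)=\beta+G_s(\theta_0)+\omega_s(\theta_0)$ has mean at most $3\beta$.

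An unmatched agent with $T<Z$ has either $Z\le T+\theta_0$ or $Y>T+\theta_0$. Therefore
\[
q^g(s)\ge q^\pi(s)-\chi(s).
\]
If $Y>x+\beta$, then either $Y>T+\theta_0$, or both $T$ and $Z$ exceed $x$. Therefore
\[
\PP^g_s[Y>x+\beta]\le G_s(\theta_0)+\big(\beta+\PP_s[\tau^\pi>x]\big)\bar F_s(x)\le\PP^\pi_s[Y>x]+\chi(s).
\]
The left side is also at most $\bar F_s(x)$. Integrating over $x$ gives
\[
w^g(s)\le w^\pi(s)+\beta+\int_0^\infty\min\{\chi(s),\bar F_s(x)\}\,dx .
\]
The last integral has $\mu$-average at most $\int_0^\infty\min\{3\beta,\PP[Z>x]\}\,dx$, which tends to $0$ with $\beta$. Taking $\beta$ small and applying Markov's inequality over types completes the proof.
\end{proof}

\section{Analysis of the Seniority Policy}

Here $T\equiv0$, so $M_t(x)$ is the probability that a newcomer of type $t$ takes a partner older than $x$. Let $V_s(x)=\PP_s[\tau>x]$, and let $V$ be its average over types. Flow balance gives
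\begin{equation}\label{eq:senflow}
M(x)=\PP[x<\tau<Z],\qquad M(0)=\bar q/2,\qquad V(x)-M(x)=\PP[\tau>x,\ \tau\ge Z].
\end{equation}

Condition on the whole realization of the steady-state market. For $x>0$, define two random functions on $S$:
\begin{itemize}
\item $v_x(s)$ is the conditional probability that an extra agent of type $s$, inserted at time $-x$ with infinite patience, is still waiting at time $0$.
\item $u_x(t)$ is the conditional probability that some agent tagged for $t$, who arrived before $-x$, is in the pool at time $0$. This refers to the market with no extra agent.
\end{itemize}
Then $\EE v_x(s)=V_s(x)$ and $\EE u_x(t)=M_t(x)$. An agent counted in the second definition was already waiting at time $-x$, and an extra agent compatible with her would be matched on arrival. Hence
\begin{equation}\label{eq:vu}
v_x(s)+u_x(s)\le1 .
\end{equation}
For $v,u:S\to[0,1]$, write $\Phi(v,u)=\iint W(s,t)\,v(s)(1-u(t))\,dt\,ds$.

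\subsection{The main inequality}

\begin{lemma}\label{lem:sen}
Suppose $\bar F_s\ge\bar F$ for all $s$. Then $M(x)=\int_x^\infty h(z)\,dz$ for a function $h$ satisfying
\[
h(x)\ge m\rho\,\bar F(x)\,\EE\,\Phi(v_x,u_x).
\]
\end{lemma}

\begin{proof}
Tag agents for $t$. Then $M_t(x)$ is the probability that the oldest tagged agent in the pool at time $0$ is older than $x$. By the Mecke formula, her age has density on $(0,\infty)$ equal to
\begin{equation}\label{eq:density}
h_t(x)=m\rho\int W(s,t)\,\bar F_s(x)\,P(s,t,x)\,ds .
\end{equation}
To define $P(s,t,x)$, insert an agent $j$ of type $s$ with infinite patience at time $-x$. Then $P(s,t,x)$ is the probability that, at time $0$, $j$ is waiting and no older tagged agent is waiting. The factor $\bar F_s(x)$ is the probability that her actual patience exceeds $x$. In that case its value has no effect up to time $0$.

Let $O^+$ and $O$ be the evolving sets of waiting agents who arrived before $-x$, in the markets with and without $j$. We claim that $O^+\subseteq O$ at all times after $-x$. This holds just after $j$ arrives, and criticality removes an agent from both sets. Now consider a later arrival. By seniority she removes from each set its oldest member compatible with her, if there is one, regardless of the younger agents in the pool. If the agent she removes from $O$ belongs to $O^+$, that agent is also the oldest compatible member of $O^+$ and is removed from it. This proves the claim.

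So if $O$ has no tagged member at time $0$, neither does $O^+$. Given the market, the tags are independent of the compatibilities of $j$. Therefore
\[
P(s,t,x)\ge\EE\big[v_x(s)(1-u_x(t))\big].
\]
Substitute this in \eqref{eq:density} and set $h=\int h_t\,dt$.
\end{proof}

\subsection{The finite-market guarantee}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
\emph{Part (i).} Let $D=m\rho/R$, $x_1=\sup\{x:F(x)<1\}$ and $y(x)=V(x)-M(x)-\delta(R)$. By \eqref{eq:senflow}, $y(0)=1-\bar q-\delta(R)$.

Apply Lemma~\ref{lem:layer} to $v_x$ and $u_x$ with $a\equiv1$, use $(v-u)^+\le v(1-u)$, and take expectations. This gives $y(x)\le R\,\EE\,\Phi(v_x,u_x)$. By Lemma~\ref{lem:sen},
\begin{equation}\label{eq:one}
D\bar F(x)\,y(x)\le h(x).
\end{equation}
Next let $0\le x<x'<x_1$. Use the independence of $\tau$ and $Z$ given the type, together with $F_s\le(F/\bar F)\bar F_s$, to get
\[
y(x)-y(x')=\int\EE_s\big[F_s(\tau);\,x<\tau\le x'\big]ds\le\int_x^{x'}\frac{F(z)}{\bar F(z)}\,h(z)\,dz .
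\]
Here we used that $h$ is the density of $\tau$ on the event $0<\tau<Z$. So $y$ is locally absolutely continuous on $[0,x_1)$, and almost everywhere there
\begin{equation}\label{eq:two}
0\le-y'\le(F/\bar F)\,h .
\end{equation}
Define
\[
J(x)=D\int_x^\infty\bar F(z)\exp\Big(-D\int_x^zF\Big)dz .
\]
Then $J(0)=J_F(D)$ and $J'=-D\bar F+DFJ$. Since $F$ is nondecreasing, $0\le JF\le\bar F$. In particular $J(x)\to0$ as $x\uparrow x_1$. By \eqref{eq:one} and \eqref{eq:two},
\[
-(Jy)'=\Big(1-\frac{JF}{\bar F}\Big)D\bar Fy+J\cdot(-y')\le\Big(1-\frac{JF}{\bar F}\Big)h+\frac{JF}{\bar F}\,h=h .
\]
Integrating over $(0,x_1)$, and using that $y$ is bounded, gives
\[
J_F(D)\big(1-\bar q-\delta(R)\big)\le M(0)=\bar q/2 .
\]
This rearranges to (i).

\emph{Part (ii).} In the two-sided queue, \eqref{eq:two} is an equality on the right because $F_s=F$, and $h=0$ beyond $x_1$. For $t=2$, the tagged agents are those of type $1$. An inserted agent $j$ of type $1$ does not affect older agents of type $1$, and she is waiting whenever one of them is. Hence $P(1,2,x)=V_1(x)-M_2(x)$. By symmetry this equals $y(x)$. So \eqref{eq:density} gives $h=D\bar Fy$, and every step in part (i) is an equality.

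\emph{Part (iii).} Choose the time unit so that $d=1$, and write $\ell=\ell(D)$. By part (ii) and \eqref{eq:wq}, seniority has $\bar w=\ell$. For $k\ge1$, put
\[
J_k=\sum_{n\ge0}\ \prod_{i=k}^{k+n}\frac D{D+i},\qquad \psi_k=1-2\ell J_k .
\]
The sequence $J_k$ decreases, and $\psi_1=\ell$ by \eqref{eq:ell}. Hence $0\le\psi_k\le1$. The recursion $(D+k)J_k=D(1+J_{k+1})$ gives
\begin{equation}\label{eq:poisson}
D(\psi_{k+1}-\psi_k)-k\psi_k=2D\ell-k .
\end{equation}

Under an arbitrary policy, let $N$ be the size of the pool. Let $X$ be the difference between the numbers of waiting agents of the two types, and let $\Psi=\sum_{k=1}^{|X|}\psi_k$. Matches leave $X$ unchanged. Only arrivals and unmatched departures move it.

Suppose $|X|=k\ge1$. Arrivals give $\Psi$ the drift $D(\psi_{k+1}-\psi_k)$. Each of the $k+(N-k)/2$ agents on the long side becomes critical at rate $1$, which lowers $\Psi$ by at most $\psi_k$. Critical agents on the short side cannot lower $\Psi$. By \eqref{eq:poisson}, the drift is at least
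\[
2D\ell-k-(N-k)/2\ \ge\ 2D\ell-N .
\]
If $X=0$, the drift is at least $2D\psi_1=2D\ell$. Since $\Psi\le N$ is integrable, its mean drift is zero in steady state. Hence $\EE N\ge2D\ell$, and Little's law gives $\bar w\ge\ell$. For uninformed policies, \eqref{eq:wq} turns this into $\bar q\le1-\ell$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:ell}]
With $\kappa=Dd$, the substitution $u=e^{-z/d}$ gives $J_F(D)=\kappa\int_0^1u^\kappa e^{\kappa(1-u)}du$. Expanding the exponential and evaluating the beta integrals gives the series. Also $J_F(D)+1=\kappa\int_0^\infty e^{-\kappa(z-1+e^{-z})}dz$, which is asymptotic to $\sqrt{\pi\kappa/2}$ by Laplace's method.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
For (i), take $R=1/(\mu_0p_0)$ in Theorem~\ref{thm:exact}(i). Then $\delta(R)=\delta$ and $m\rho/R\ge pm_0$, and $\ell$ is decreasing. The bound on $\bar w$ follows from \eqref{eq:wq}. Parts (ii) and (iii) of the theorem show that neither guarantee can be improved.

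For (ii), take $R=2m\rho d$ at arrival rate $km$, and use the last claim of Proposition~\ref{prop:upper}.
\end{proof}

\section{Proofs of the Results on Convergence Rates}

\begin{proof}[Proof of Proposition \ref{prop:gp}]
Constants $C_i$ depend only on the market.

\emph{Step 1: the solution of \eqref{eq:lp}.} For feasible $U\le1$, Lemma~\ref{lem:layer} with $v=1-U$, $u=U$ and large $R$ gives $\int U\ge(1-\delta)/2$. An optimal obstruction $(I,B)$ gives the feasible point $(1-\one_I+\one_B)/2$, which attains this value. So the unique solution $U^*$ takes values in $\{0,\frac12,1\}$. If $U^*(s)=\frac12$, then some $t\in\Gamma(s)$ has $U^*(t)=\frac12$, since otherwise $U^*(s)$ could be lowered. Let $I^*=\{U^*=0\}$.

\emph{Step 2: a sharper form of Lemma~\ref{lem:layer}.} Let $v,u\ge0$ satisfy $v+u\le1$. Put $U=(1-v+u)/2$ and $\Phi=\Phi(v,u)$. Since
\[
2\big(1-U(s)-U(t)\big)=\big(v(s)-u(t)\big)+\big(v(t)-u(s)\big),
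\]
each constraint of \eqref{eq:lp} is violated by at most $C_1\Phi$. Thus $U+C_1\Phi$ is feasible, and $\int U-(1-\delta)/2\ge-C_1\Phi$.

By \citet{Hoffman}, the distance from a point to a nonempty polyhedron is at most a constant times the total violation of its defining inequalities. Apply this to the optimal set $\{U^*\}$. With norms in $L^1(\mu)$, we obtain
\[
\|U-U^*\|\le C_2\Big(\delta-\int v+\int u\Big)+C_3\Phi .
\]
Where $U^*=0$ we have $1-v\le2U$. Where $U^*=1$ we have $v\le2(1-U)$. If $U^*(s)=\frac12$, take $t$ as in Step 1. Since $u(t)\le U(t)$,
\[
v(s)/2\le v(s)(1-u(t))+|U(t)-\tfrac12| .
\]
So $\|v-\one_{I^*}\|\le C_4(\|U-U^*\|+\Phi)$. Combining these bounds, there are $\gamma,R>0$, depending only on the market, such that
\[
\int v-\int u\le\delta-\gamma\|v-\one_{I^*}\|+R\,\Phi(v,u).
\]

\emph{Step 3: the loss.} Let $d=\min_sd(s)$ and $\mathcal E(x)=\int|V_s(x)-\one_{I^*}(s)|\,ds$. By \eqref{eq:vu}, Step 2 applies to $v_x$ and $u_x$. Take expectations and use Lemma~\ref{lem:sen} to get
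\[
V(x)-M(x)\le\delta-\gamma\mathcal E(x)+\frac{Re^{x/d}h(x)}{m\rho}.
\]
By \eqref{eq:senflow}, $1-\bar q=V(x)-M(x)+\PP[Z\le\tau\le x]$. Each $F_s$ has density at most $1/d$, so
\[
\PP[Z\le\tau\le x]=\int\!\!\int_0^x\big(V_s(z)-V_s(x)\big)\,dF_s(z)\,ds\le\frac1d\int_0^x\big(\mathcal E(z)+\mathcal E(x)\big)dz .
\]
Integrate over $x\in[0,x_0]$ with $x_0=\gamma d/2$. The right side of the last display contributes at most $\gamma\int_0^{x_0}\mathcal E$, which cancels the negative term. Since $\int h\le\frac12$, we obtain $1-\bar q-\delta\le Re^{\gamma/2}/(\gamma d\,m\rho)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:threshold}]
\emph{Upper bounds.} Let the buyers in $I$ have Lebesgue measure $i$ and the sellers in $B$ have Lebesgue measure $b$. Put $z=(i-b)^+$. A buyer $x$ is compatible with sellers outside $B$ of measure at least $(x-b)^+$. So these two sets contribute at most $z/2-Rz^2/8\le1/(2R)$ to the objective defining $\delta(R)$. The sellers in $I$ and the buyers in $B$ are treated symmetrically. Hence $\delta(R)\le1/R$ and $\delta=0$.

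For seniority, take $R=m^{1/3}$ in Theorem~\ref{thm:exact}(i). For the lottery, use \eqref{eq:quant} with $A=S$, $R=n$, $\theta_0=1/n$ and $r=n^4$, where $n\ge2$. This gives $1-\bar q\le6/n$ whenever $m\ge n^{4n+5}$.

\emph{Lower bound.} Let $L=1-\bar q$, and call $x-y$ the surplus of a match. Arriving buyers and sellers have the same mean type, and sellers are lost at rate $mL/2$. So surplus is created at rate at most $mL/2$.

Consider a pool of size $N$. Let $\alpha$ be the probability that an arriving buyer finds a partner, and let $\beta$ be the same probability for a seller. Counting matches gives $\EE[\alpha+\beta]=1-L$.

Suppose $\alpha>0$. Let $y_1,y_2,\dots$ be the waiting sellers, the smallest being $1-\alpha$, and put $Q(x)=\sum_i(x-y_i)^+$. Under the uniform lottery, a buyer $x>1-\alpha$ creates expected surplus $Q(x)/Q'(x)$. We have $Q(1-\alpha/2)\ge\alpha/2$ and $Q(1)\le N\alpha$. By the Cauchy--Schwarz inequality,
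\[
\int_{1-\alpha/2}^1\frac{Q}{Q'}\,dx\ \ge\ \frac{(\alpha/2)^2}{\int_{1-\alpha/2}^1Q'/Q\,dx}\ \ge\ \frac{\alpha^2}{4\log(2N+2)} .
\]
The same bound, with $\beta$ in place of $\alpha$, holds for arriving sellers. Each side arrives at rate $m/2$, so
\[
L\ge\EE\Big[\frac{(\alpha+\beta)^2}{8\log(2N+2)}\Big]\ge\frac{(1-L)^2}{8\,\EE\log(2N+2)}\ge\frac{(1-L)^2}{8\log(2m+2)} .
\]
The last two steps use Cauchy--Schwarz, Jensen's inequality and $\EE N\le m$. The claim follows if $L\le\frac12$, and it is immediate otherwise.
\end{proof}

\end{document}
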